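\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\unr}{\mathrm{unr}}
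\newcommand{\hf}{\tfrac12}

\title{Reductions of semi-stable representations of arbitrary dimension using the Waldspurger--Meinrenken tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula, unramified constants included, for the mod $p$ reductions of semi-stable representations of any dimension with maximal monodromy and distinct Hodge--Tate weights in $[0,p]$, for $\cL$-invariants in an explicit open region. The valuations of certain Toeplitz determinants define a point of Euclidean space, and the reduction is read off from the tile of the Waldspurger--Meinrenken tiling containing this point. In dimension two this is the alternating pattern of Breuil--M\'ezard, Guerberoff--Park and Chitrao--Ghate. The proof builds Kisin modules from Hermite--Pad\'e approximants to powers of the logarithm, and works over every unramified extension of $\Q_p$.
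\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $E$ be a large finite extension of $\Q_p$, with integers $\cO$, maximal ideal $\fm$ and valuation $v$, where $v(p)=1$. This paper computes the semi-simplified reduction $\br V$ of semi-stable $E$-representations $V$ of $\mathrm{Gal}(\br\Q_p/\Q_p)$ of any dimension $n\ge 2$. For $n=2$ and weights up to $p$, Chitrao and Ghate \cite{CG} show that $\br V$ alternates between irreducible and reducible representations as the valuation of the $\cL$-invariant moves along the real line. We show that this decomposition of the line into intervals and points is the rank one case of a tiling attached to the affine Weyl group, and that the same tiling governs $\br V$ in every dimension.

The statement requires three definitions. Let $D=D^*_{\mathrm{st}}(V)$. Assume that $V$ is of \emph{Steinberg type}, meaning that $N^{n-1}\neq0$ on $D$, and that it has Hodge--Tate weights $p\ge h_1>\dots>h_n\ge0$. Choose $e\in D$ with $N^{n-1}e\ne0$; the natural choice is a generator of $\Fil^{h_1}D$. Put $e_i=N^{i-1}e$ and $\Lambda=\bigoplus\cO e_i$.

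First, write $\varphi(e_{n+1-l})=\sum_iM_{il}e_i$, and let $\Delta_k$ be the lower right $k\times k$ minor of $M$, with $\Delta_0=1$. Up to signs and powers of $p$ these are Toeplitz determinants in the coordinates of $\varphi(e)$. Assuming that they are non-zero, set
\begin{equation}\label{defx}
c_i=\Delta_{n+1-i}/\Delta_{n-i},\qquad x_i=v(c_i)\qquad(1\le i\le n).
\end{equation}
The vector $x$ takes the place of the valuation of the $\cL$-invariant. Its coordinate sum $|x|$ equals $|h|$.

Second, let $\cA$ be the open alcove $\alpha_1>\dots>\alpha_n>\alpha_1-1$, $|\alpha|=0$. The \emph{tile} of a pair $(\nu,s)\in\Z^n\times S_n$ is the set of vectors
\[
(\nu_i+\alpha_{s^{-1}(i)}-\alpha_i)_{1\le i\le n},\qquad\alpha\in\cA .
\]
Meinrenken \cite{Mei}, following Waldspurger \cite{Wal}, proved that each real vector with integral sum lies in exactly one tile. We put $\nu^k=\nu+\one_{s(1)}+\dots+\one_{s(k)}$, where $\one_i$ is the $i$-th unit vector.

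Third, for $0\le k\le n$ consider the following conditions on a linear form $\xi:\Lambda\to\cO[z]$, where $z^N=\exp(N\log z)$:
\[
\xi(z^Nb)\equiv0\bmod(z-1)^l\ \text{ for } b\in\Fil^l D\cap\Lambda,\qquad \xi(e_i)\equiv0\bmod z\ \text{ for } i>n-k.
\]
These are $|h|+k$ linear conditions. If $|\lambda|=|h|+k$, let $\tau_k(\lambda)$ be their determinant on the forms with $\deg\xi(e_i)<\lambda_i$. It is a polynomial in the coordinates of the Hodge flag and does not involve $\varphi$. Put $d_k=\pm\tau_k(\nu^k)/\tau_{k-1}(\nu^{k-1})$, with the sign fixed in Section~\ref{sec:pade}. In Section~\ref{sec:generic} the non-vanishing of finitely many of these determinants defines a dense open subset $\Omega(h)$ of the flag variety over $\Fb$.

Finally, let $\ind_m$ be induction from the unramified extension of degree $m$, let $\omega_m$ be the fundamental character of level $m$ attached to $-p$, and let $\unr(\gamma)$ be the unramified character taking arithmetic Frobenius to $\gamma$.

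\begin{theorem}\label{thmA}
Suppose that
\begin{enumerate}
\item[(a)] $x_i-x_{i+1}>1$ for $0<i<n$,
\item[(b)] $x_1+\dots+x_m\le h_1+\dots+h_m-3m(n-m)/n$ for $0<m<n$,
\item[(c)] the Hodge flag of $\Lambda/\fm\Lambda$ lies in $\Omega(h)$.
\end{enumerate}
If $x$ lies in the tile of $(\nu,s)$, then
\begin{equation}\label{formula}
\br V\cong\bigoplus_{I}\ \ind_m\!\left(\omega_m^{\,\nu_i+p\nu_{s(i)}+\dots+p^{m-1}\nu_{s^{m-1}(i)}}\,\unr(\gamma_I)\right),\qquad
\gamma_I=\br{\prod_{l\in I}\frac{c_l}{(-p)^{\nu_l}d_l}},
\end{equation}
where $I=(i,s(i),\dots,s^{m-1}(i))$ runs over the cycles of $s$. Each summand is irreducible.
\end{theorem}

With wider margins in (a) and (b), the genericity condition (c) can be removed. The tiling is then deformed by the valuations of the determinants. Set
\begin{equation}\label{theta}
\Theta_k(y)=\min_{|\lambda|=|h|+k}\Big(v(\tau_k(\lambda))+\hf\sum_i(\lambda_i-y_i-\hf)^2\Big).
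\end{equation}
Let $t_m$ be the sum of the jumps of the filtration induced on $\Lambda/(\fm,N^m)\Lambda$. It equals $h_1+\dots+h_m$ when the Hodge flag is opposite to the $N$-stable flag modulo $\fm$.

\begin{theorem}\label{thmB}
There is a constant $C$, depending only on $n$, with the following property. Suppose that $x_m-x_{m+1}\ge C$ and $x_1+\dots+x_m\le t_m-C$ for $0<m<n$. Then the equations
\[
y_k=x_k+\Theta_{k-1}(y)-\Theta_k(y)\quad(1\le k\le n),\qquad |y|=|h|,
\]
have a solution at which each minimum \eqref{theta} is attained only once. The minimizers are the vectors $\nu^k$ of a pair $(\nu,s)$ that does not depend on this solution, and \eqref{formula} holds for this pair.
\end{theorem}

We comment on these results and on their relation to earlier work.
\begin{enumerate}
\item For $n=2$ the reductions were found by Breuil--M\'ezard \cite{BM} and Guerberoff--Park \cite{GP} in weights $k\le p-1$, and by Chitrao--Ghate \cite{CG}, with all constants, for $k\le p+1$. Some larger weights with large $\cL$ are treated in \cite{BLL,CG2}, and unramified base fields in \cite{HP}. In the Appendix we check that \eqref{formula} gives exactly the constants of \cite{CG}. The harmonic sums of \cite{BM,CG} appear there as the value at $z=0$ of a Pad\'e approximant to $\log z$.

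\item For $n>2$ the only explicit computation of non-crystalline reductions that we know is Park's \cite{Par}, for $n=3$ and weights $(0,1,2)$. There is also an algorithm of Caruso--Lubicz \cite{CL} for individual representations. For $n=3$, Theorem~\ref{thmA} reads as follows, up to unramified twists of the summands. Here $\{\cdot\}$ is the fractional part.
\[
\br V\sim\begin{cases}
\omega_1^{x_1}\oplus\omega_1^{x_2}\oplus\omega_1^{x_3}&\text{if all }x_i\in\Z,\\[2pt]
\omega_1^{x_l}\oplus\ind_2\,\omega_2^{\lceil x_i\rceil+p\lfloor x_{i'}\rfloor}&\text{if }x_l\in\Z\text{ and }x_i,x_{i'}\notin\Z,\ i<i',\\[2pt]
\ind_3\,\omega_3^{\lceil x_1\rceil+p\lfloor x_2\rfloor+p^2\lfloor x_3\rfloor}&\text{if no }x_i\in\Z\text{ and }\sum\{x_i\}=1,\\[2pt]
\ind_3\,\omega_3^{\lceil x_1\rceil+p\lfloor x_3\rfloor+p^2\lceil x_2\rceil}&\text{if no }x_i\in\Z\text{ and }\sum\{x_i\}=2.
\end{cases}
\]

\item The sum of the $x_i$ over a cycle of $s$ is an integer. So in Theorem~\ref{thmA} the reduction is irreducible unless some proper non-empty subset of the $x_i$ has integral sum.

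\item Every $c$ with $|x|=|h|$ satisfying (a) and (b) arises from a Galois representation, together with any flag satisfying (c). This follows from Lemma~\ref{allc} and Theorem~\ref{final1}. Hence every tile meeting the region (a), (b) occurs, with arbitrary constants $\gamma_I$.

\item Both theorems are proved over all unramified extensions of $\Q_p$ (Section~\ref{sec:final}). They rest on a criterion, Theorem~\ref{criterion}, which is valid over any finite extension of $\Q_p$, for any monodromy operator and any weights.

\item We do not treat all $\cL$-invariants. The points $x$ outside the convex hull of the permutations of $h$, and most points close to its boundary or to the walls $x_i=x_{i+1}$, remain open for $n>2$. For $n=2$ these are the two ends of the pattern in \cite{CG}, so our theorems do not contain the whole of that result.
\end{enumerate}

\section{Notation}
\begin{itemize}
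\item $K/\Q_p$ is finite, of residue degree $f$, with maximal unramified subfield $K_0$ and uniformizer $\pi$. We normalize $v(\pi)=1$. The field $K_\infty$ is generated by compatible $p$-power roots of $\pi$.
\item $E$ contains all conjugates of $K$, has residue field $\F$, and is enlarged whenever we need an element of a given rational valuation. Reductions are taken over $\Fb$.
\item $\varpi\in E$ has valuation $1$. If $K$ is unramified, then $\pi=\varpi=-p$.
\item $u=\varpi z$, and $\varphi$ is the $E$-linear substitution $u\mapsto u^p$, that is, $z\mapsto\varpi^{p-1}z^p$.
\item $R=\cO\langle z\rangle$ is the ring of restricted power series. The valuation of a series or a matrix is the least valuation of its coefficients in $z$.
\item $D$ is a filtered $(\varphi,N)$-module over $K$ of rank $n$, with coefficients in $E$ and non-negative jumps. We write $D=\bigoplus_{j\in\Z/f}D_j$ according to the embeddings of $K_0$, numbered so that $\varphi(D_{j-1})=D_j$. Each embedding $\sigma:K\to E$ above $j$ gives a filtration $\Fil_\sigma$ of $D_j$. The sum of the jumps of all these filtrations is $H_j$.
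\item If $D$ is weakly admissible, then $V=\mathrm{Hom}_{\varphi,N,\Fil}(D,B_{\mathrm{st}})$, with $\log\pi=0$ and $N(\log[\pi^\flat])=1$.
\item $\omega_l(g)$ is the reduction of $g(\pi^{1/(p^l-1)})/\pi^{1/(p^l-1)}$, mapped to $\Fb$ by an extension of the embedding $j=0$. Induction to $K$ from its unramified extension of degree $m$ is $\ind_m$.
\item $|y|=\sum y_i$, and $\|y\|$ is the Euclidean norm. The \emph{oscillation} of $y$ is $\max y_i-\min y_i$. We write $\mu\preceq h$ if $|\mu|=|h|$ and $\mu_1+\dots+\mu_m\le h_1+\dots+h_m$ for all $m$.
\item A pair $w=(\nu,s)$ acts by $w(\alpha)_i=\nu_i+\alpha_{s^{-1}(i)}$.
\end{itemize}

\section{Overview}

Sections~\ref{sec:tiling} and \ref{sec:pade} contain preliminaries on the tiling and on Pad\'e determinants. The argument then runs as follows.
\begin{enumerate}
\item On the disc $|z|\le1$, Kisin's $\varphi$-module is dual to a module of Hermite--Pad\'e approximants. We compute on this disc and descend afterwards, an idea taken from Bergdall--Levin \cite{BL} and Bergdall--Levin--Liu \cite{BLL}.
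\item If the valuations $x_i$ are distinct and lie in an interval of length less than $p-1$, then a contraction produces a basis in which Frobenius is a matrix of approximants times a diagonal matrix. This is in the spirit of the gauge bases of \cite{LLHLM}.
\item Rescaling the basis makes this matrix integral, and monomial modulo $\fm$, provided that the valuations of the scalars solve a fixed point equation. When the determinants are units, this equation says that $x$ lies in the tile of $(\nu,s)$.
\end{enumerate}
These steps are carried out in Section~\ref{sec:kisin}, and Section~\ref{sec:steinberg} specializes to Steinberg type. It remains to control the determinants. Section~\ref{sec:generic} shows by Schubert calculus that they are generically units, and Section~\ref{sec:arbitrary} deals with arbitrary flags using a logarithmic connection. The main theorems are deduced in Section~\ref{sec:final}.

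\section{The Waldspurger--Meinrenken tiling}\label{sec:tiling}

In this section, we prove a cyclic version of Meinrenken's theorem. The fixed point approach to these tilings is due to Bibikov--Zhgoon \cite{BZ}. We need it for more general maps.

Call a map between rational Euclidean spaces of the same dimension a \emph{piecewise isometry} if it is continuous and agrees with a rational affine isometry on each member of a locally finite covering by rational polyhedra.

\begin{lemma}\label{fixed}
Let $T$ be a piecewise isometry of a space to itself. Its fixed set $Z$ is convex, rational points are dense in $Z$, and $T$ is affine near each point of the relative interior of $Z$.
\end{lemma}

\begin{proof}
The map $T$ does not increase distances, so $Z$ is convex. It is also a locally finite union of rational polyhedra. Take a point of its relative interior as origin, and let $L$ be the span of $Z$. Near $0$ the map $T$ agrees with a positively homogeneous map $T'$ that preserves norms, does not increase distances, and has fixed set $L$.

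For $l\in L$, the inequalities $\|T'y\pm l\|\le\|y\pm l\|$ give $\langle T'y,l\rangle=\langle y,l\rangle$. Thus $T'(y+l)-T'y$ has projection $l$ to $L$ and length at most $\|l\|$, so it equals $l$. Moreover $T'$ maps the unit sphere of $L^\perp$ to itself without fixed points. It is therefore homotopic there to the antipodal map, and so is surjective. A surjective self-map of a compact metric space that does not increase distances is an isometry. Hence $T'$ is linear on $L^\perp$, and so everywhere.
\end{proof}

\begin{proposition}\label{tiling}
Let $x_j\in\Q^n$, for $j\in\Z/f$, have integral sums. There is a unique family of pairs $w_j=(\nu_j,s_j)$ for which the equations
\begin{equation}\label{tileeq}
x_j+\alpha_{j-1}=w_j(\alpha_j)
\end{equation}
have a solution with all $\alpha_j\in\cA$. The solution may be taken rational.
\end{proposition}

\begin{proof}
Every $y$ with integral sum is $w(\alpha)$ for a unique $\alpha=\mathrm{fold}(y)$ in the closure $\br\cA$. The map $T(\alpha)_j=\mathrm{fold}(x_j+\alpha_{j-1})$ is a piecewise isometry with image in $\br\cA^f$. It has a fixed point by Brouwer's theorem. Since fold is not locally injective on the walls, Lemma~\ref{fixed} shows that the points $x_j+\alpha_{j-1}$ avoid the walls when $\alpha$ is in the relative interior of the fixed set. That relative interior is connected and dense in the fixed set, which gives uniqueness.
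\end{proof}

We record one property of a point $y=w(\alpha)$ with $\alpha\in\cA$. The coordinates of $y-\nu^k$ are $\alpha_1-1,\dots,\alpha_k-1,\alpha_{k+1},\dots,\alpha_n$ in some order, so
\begin{equation}\label{osc}
y-\nu^k\text{ has oscillation less than }1.
\end{equation}
Hence $\nu^k$ is the unique integer vector of sum $|\nu|+k$ nearest to $y+\hf$.

\section{Pad\'e data}\label{sec:pade}

A \emph{Pad\'e datum} is a pair $(\cP,F)$. Here $F\in\mathrm{GL}_n(\cO)$, and $\cP\subset R^n$ is a submodule of row vectors such that $R^n/\cP$ is $\cO$-free of finite rank $H$, with $z$ acting invertibly. Let $q$ be the characteristic polynomial of $z$ on $R^n/\cP$, and fix a basis of this quotient. For $0\le k\le n$ define
\[
\beta_k:\cO[z]^n\longrightarrow\cO^{H+k},\qquad\xi\longmapsto\big(\xi\bmod\cP,\ (\xi(0)F)_1,\dots,(\xi(0)F)_k\big).
\]
This map is surjective because $q(0)$ is a unit. Its kernel $P^k$ is an $\cO[z]$-module, and $P^n=zP^0$.

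The \emph{staircase} $\lambda$ is the set of monomials $z^m\one_i$ with $0\le m<\lambda_i$. For $|\lambda|=H+k$, let $\tau_k(\lambda)$ be the determinant of $\beta_k$ on this staircase, defined up to sign. We set it to $0$ if some $\lambda_i$ is negative. Splitting off constant terms shows that $\tau_n(\lambda+(1,\dots,1))$ is a unit times $\tau_0(\lambda)$.

Let $w=(\nu,s)$ with $|\nu|=H$, and suppose that all $\tau_k:=\tau_k(\nu^k)$ are non-zero. For $1\le k\le n$ there is a unique $\xi^k\in P^{k-1}[1/p]$ that is supported on the staircase $\nu^k$ and in which the \emph{leading monomial} $z^{\nu_{s(k)}}\one_{s(k)}$ has coefficient $1$. The \emph{Pad\'e matrix} $A$ has rows $\xi^1,\dots,\xi^n$. The matrix $A(0)F$ is upper triangular. We define $d=\mathrm{diag}(d_1,\dots,d_n)$ to be its diagonal.

\begin{lemma}\label{padematrix}
The rows of $A$ form a basis of $\cP[1/p]$. The coefficients of $\tau_{k-1}\xi^k$ are, up to sign, minors of $\beta_{k-1}$, and $d_k=\pm\tau_k/\tau_{k-1}$. If $\tau=\tau_0\cdots\tau_{n-1}$, then the coefficients of $\tau qA^{-1}d$ are polynomials over $\Z$ in the entries of $\beta_n$.
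\end{lemma}

\begin{proof}
Column $i$ of $A$ has degree at most $\nu_i$, and the coefficients in these degrees form a unitriangular matrix with permuted columns. So $\pm\det A$ is monic of degree $H$. As $\cP[1/p]$ has colength $H$, the rows form a basis and $\det A=\pm q$. The second assertion is Cramer's rule. The third follows because column $k$ of $qA^{-1}$ is multilinear in the rows $\xi^l$ with $l\ne k$.
\end{proof}

Define $\Theta_k$ by \eqref{theta}, with $H$ in place of $|h|$, and put
\[
a(y)=\big(\Theta_{k-1}(y)-\Theta_k(y)\big)_{1\le k\le n}.
\]
Call $y$ \emph{regular} if each $\Theta_k$ has a single minimizer at $y$. Let $\Theta^0_k$ be the minimum in \eqref{theta} with the term $v(\tau_k(\lambda))$ omitted. The \emph{defect} of $y$ is $\sum_{k=0}^{n-1}(\Theta_k(y)-\Theta^0_k(y))$. Each summand is at least the valuation of $\tau_k$ at a minimizer.

We now interpret these functions. For rational $y$, give the term $cz^m\one_i$ the valuation $v_y=v(c)-m+y_i$, and extend $v_y$ to $E[z]^n$ by taking minima. The unit ball of $v_y$ is free over $\cO[u]$, with reduction $\F[u]^n$. Let $Q^k\subset\F[u]^n$ be the reduction of the unit ball of $P^k[1/p]$. It has colength $H+k$, and $u$ is nilpotent on the quotient. For a set $S$ of $H+k$ monomials, of which $\lambda_i$ are in position $i$, put
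\begin{equation}\label{weight}
\begin{split}
\vartheta(S,y)&=v(\det\beta_k|_S)+\sum_{z^m\one_i\in S}(m-y_i)+\hf\|y+\hf\|^2\\
&=v(\det\beta_k|_S)+\hf\|\lambda-y-\hf\|^2+\mathrm{exc}(S).
\end{split}
\end{equation}
Here $\mathrm{exc}(S)\ge0$ is the sum of the exponents in $S$ minus that of the staircase $\lambda$. We call $\lambda$ the \emph{type} of $S$.

\begin{lemma}\label{thetalemma}
Let $y\in\Q^n$.
\begin{enumerate}
\item $\Theta_k(y)=\min_S\vartheta(S,y)$, and the minimizing sets are the monomial bases of $\F[u]^n/Q^k$.
\item Partition the positions $1,\dots,n$ into blocks. If all minimizing sets have the same number of elements in each block, then $Q^k$ is the direct sum of its intersections with the blocks.
\item If $y$ is regular, then the minimizers are the vectors $\nu^k$ of a pair $(\nu,s)$. The leading monomial of $\xi^k$ is its only term of least $v_y$, and
\begin{equation}\label{ak}
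a(y)_k=y_{s(k)}-\nu_{s(k)}-v(d_k).
\end{equation}
\end{enumerate}
In particular, $a$ is a piecewise isometry from $\{|y|=H\}$ to $\{|a|=0\}$.
\end{lemma}

\begin{proof}
Rescale the monomials to have $v_y=0$. Their images under $\beta_k$ span a lattice with reduction $\F[u]^n/Q^k$. Up to a constant, $\vartheta(S,y)$ is the valuation of the determinant of the images of $S$, so it is least exactly when $S$ is a basis. By Hermite normal form some staircase is a basis. This proves 1.

A maximal independent set within one block extends to a basis. So under the hypothesis of 2 the dimensions of the images of the blocks add up to $H+k$, which proves 2.

The function $\vartheta(S,y)-\hf\|y+\hf\|^2$ is affine in $y$, with gradient minus the type of $S$. If $y$ is regular, the minimum of these functions is affine near $y$, so all minimizing sets have the same type. By 2, each $Q^k$ is then spanned by monomials. Since $Q^0\supset\dots\supset Q^n=uQ^0$, the minimizers have the form $\nu^k$. Once normalized, $\xi^k$ reduces to a non-zero element of $Q^{k-1}$ supported on the staircase $\nu^k$, and hence to a multiple of its leading monomial. Formula \eqref{ak} follows from \eqref{weight} and Lemma~\ref{padematrix}.
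\end{proof}

\section{The Kisin module}\label{sec:kisin}

In this section, $K$, $N$ and the weights are arbitrary.

\begin{definition}
A \emph{frame} of $D$ consists, for each $j$, of two bases $(e_{j,i})_i$ and $(e'_{j,i})_i$ of a lattice in $D_j$, and a factorization $M_j=g_jc_jg'_j$ of the matrix of $\varphi$ from $(e'_{j-1,i})$ to $(e_{j,i})$. We require that $c_j$ be diagonal, that its vector of valuations $x_j$ satisfy $|x_j|=H_j$, and that the \emph{depth}
\[
\delta=\min_{i,j}\big\{v(g_j-1),\ v(g'_j-1),\ x_{j,i}-x_{j,i+1},\ p-1-(x_{j,1}-x_{j,n})\big\}
\]
be positive.
\end{definition}

If $D$ is weakly admissible, then $\sum|x_j|=\sum H_j$, so the condition $|x_j|=H_j$ can be arranged by rescaling the lattices.

A frame gives Pad\'e data $(\cP_j,F_j)$ of colength $H_j$. The columns of $F_j$ are the $e'_{j,i}$ written in the basis $(e_{j,i})$. Using that basis to view row vectors as linear forms on $D_j$, we let $\cP_j$ consist of the $\xi\in R^n$ such that
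\begin{equation}\label{defP}
\xi\big((u/\sigma\pi)^Nb\big)\equiv0\bmod(u-\sigma\pi)^l\quad\text{for all $\sigma$ above $j$, all $l$, and all }b\in\Fil^l_\sigma .
\end{equation}

Given pairs $w_j=(\nu_j,s_j)$ with Pad\'e matrices $A_j$ and diagonals $d_j$, consider the permutation $(j,k)\mapsto(j-1,s_j(k))$ of $\Z/f\times\{1,\dots,n\}$. Write each cycle as $(0,k_0),(-1,k_1),\dots$, of length $mf$, and attach to it
\[
r=\sum_{t=0}^{mf-1}p^t\nu_{-t,k_{t+1}},\qquad\gamma=\prod_{t=0}^{mf-1}\frac{c_{-t,k_{t+1}}}{\varpi^{\nu_{-t,k_{t+1}}}\,d_{-t,k_t}}.
\]
If every $\gamma$ is a unit, let $\br V(w,c,d)$ be the semi-simplification of $\bigoplus\ind_m(\omega_{mf}^r\unr(\br\gamma))$, the sum being over the cycles. For $K=\Q_p$ this sum is the right side of \eqref{formula}.

\begin{theorem}\label{criterion}
Let $D$ have a frame of depth $\delta$. Suppose that $y_j\in\Q^n$ is regular for $(\cP_j,F_j)$, of defect at most $\varepsilon<\delta/2$, and that
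\begin{equation}\label{fixeq}
y_j=x_j+a_{j-1}(y_{j-1})\qquad(j\in\Z/f).
\end{equation}
Let $w_j$ be the pair given by the minimizers at $y_j$. Then $D$ is weakly admissible and $\br V\cong\br V(w,c,d)$.
\end{theorem}

We use the following results of Kisin \cite[\S1.2, 1.3.8, 1.3.13, 2.1.4, 2.1.5]{Kis}, to which coefficients may be added by functoriality.
\begin{itemize}
\item There is a $\varphi$-module $\cM(D)$ of finite height on the open unit disc. It consists of meromorphic $D$-valued functions, with Frobenius $\varphi\otimes\varphi$. On the disc $|z|\le1$, its $j$-th component consists of the functions $m$ that are regular away from the points $\sigma\pi$ and satisfy
\[
(u/\sigma\pi)^{-N}m\in\sum_l(u-\sigma\pi)^{-l}\,\Fil^l_\sigma[[u-\sigma\pi]].
\]
(In Kisin's notation, $m$ stands for the $N$-invariant element $\exp(-\ell_uN)m$.) So this component is the dual of $\cP_j[1/p]$.
\item If $\cM(D)$ is the scalar extension of a Kisin module $\fM$, then $D$ is weakly admissible, and Fontaine's contravariant functor takes $\fM$ to a $G_{K_\infty}$-stable lattice in $V$.
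\end{itemize}

\begin{proof}
\emph{Step 1: perturbing the data.} Put $\tilde F_{j-1}=F_{j-1}(g'_j)^{-1}$. In the bases $(e_{j,i})$, Frobenius has matrix $g_jc_j\tilde F_{j-1}^{-1}$. Let $\mathcal G$ be the complete metric space of families $G_j\in\mathrm{GL}_n(R)$ with $v(G_j-1)\ge\delta-\varepsilon$. To such a family attach the Pad\'e data $(\cP_jG_j,\,G_j(0)^{-1}\tilde F_j)$, identifying $R^n/\cP_jG_j$ with $R^n/\cP_j$ through $G_j^{-1}$. The polynomials $q_j$ are unchanged. The maps $\beta_k$ are $1$-Lipschitz functions of $G_j$, and they differ from the original ones in valuation at least $\delta-\varepsilon>\varepsilon$.

It follows that each $\tau_k(\nu_j^k)$ is multiplied by an element of $1+\fm$. Any other term of \eqref{theta} becomes at least the minimum of its old value and $\delta-\varepsilon+\Theta_k^0(y_j)$, and both of these exceed $\Theta_k(y_j)$. So $y_j$ stays regular, with the same minimizers and the same $a_j(y_j)$. From now on $A_j$, $d_j$ and $\tau_j$ denote the Pad\'e matrix, its diagonal and the product in Lemma~\ref{padematrix} for the perturbed data. We have $v(\tau_j)\le\varepsilon$, and the entries of $d_j$ have changed only by factors in $1+\fm$.

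\emph{Step 2: a contraction.} Put $X_j=\tilde F_j^{-1}G_jA_j^{-1}d_j$. Then $X_j(0)$ is upper unitriangular. By Lemma~\ref{padematrix}, $\tau_jX_j$ has entries in $\cO[[z]]$ and is a $1$-Lipschitz function of $G_j$. Define
\[
G^{\mathrm{new}}_j=g_j\,c_j\,\varphi(X_{j-1})\,c_j^{-1}=g_j\big(1+\tau_{j-1}^{-1}L_j(\tau_{j-1}X_{j-1})\big),
\]
where $L_j(Y)=c_j\big(Y(0)^++\varphi(Y)-Y(0)\big)c_j^{-1}$ and $Y(0)^+$ is the strictly upper triangular part of $Y(0)$.

The linear map $L_j$ takes matrices over $\cO[[z]]$ to matrices over $R$ and raises valuations by at least $\delta$. Indeed, conjugation by $c_j$ gains at least $\min_i(x_{j,i}-x_{j,i+1})$ above the diagonal and loses at most $x_{j,1}-x_{j,n}$ anywhere, while $\varphi(Y)-Y(0)$ gains $p-1$. Hence $G\mapsto G^{\mathrm{new}}$ preserves $\mathcal G$ and raises the valuation of differences by at least $\delta-2\varepsilon>0$. Let $G$ be its fixed point.

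The rows of $A_jG_j^{-1}$ form a basis of $\cP_j[1/p]$. So the columns of $G_jA_j^{-1}$ form a basis of the $j$-th component of $\cM(D)$ on $|z|\le1$. In these bases Frobenius has matrix
\[
A_jG_j^{-1}\cdot g_jc_j\tilde F_{j-1}^{-1}\cdot\varphi(G_{j-1}A_{j-1}^{-1})=A_jG_j^{-1}g_jc_j\varphi(X_{j-1})d_{j-1}^{-1}=A_j\,c_j\,d_{j-1}^{-1}.
\]

\emph{Step 3: rescaling.} Choose diagonal matrices $b_j$ with $v(b_{j,k})=y_{j,s_j(k)}-\nu_{j,s_j(k)}$. Rescaling the bases by them changes the matrix of Frobenius to
\[
\Psi_j=b_j^{-1}A_j\,c_jd_{j-1}^{-1}b_{j-1}.
\]
By \eqref{ak} and \eqref{fixeq}, the diagonal matrix $c_jd_{j-1}^{-1}b_{j-1}$ has valuations $y_j$. So the coefficient of $u^m$ in the $(k,i)$ entry of $\Psi_j$ has valuation equal to $v_{y_j}$ of the corresponding term of $\xi^k$, minus $v_{y_j}$ of the leading monomial. By Lemma~\ref{thetalemma}, $\Psi_j$ has entries in $\cO[u]$. Modulo $\fm$, its $k$-th row has a single non-zero entry, a multiple of $u^{\nu_{j,s_j(k)}}$ in column $s_j(k)$. Its determinant is a constant times $q_j$, and hence a unit times a product of factors $u-\sigma\pi$. So the $\Psi_j$ define a Kisin module $\fM$, isomorphic to $\cM(D)$ on $|z|\le1$.

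This isomorphism extends to the open unit disc. Its matrices satisfy $Y_j=\Psi'_j\varphi(Y_{j-1})\Psi_j^{-1}$, where $\Psi'_j$ is Frobenius in a global basis of $\cM(D)$. If the $Y_j$ converge for $v(u)\ge r$, with $r\le1$, then the right side is meromorphic for $v(u)\ge r/p$. Its only possible poles are the $\sigma\pi$, where $Y_j$ is already regular. The same argument applies to $Y_j^{-1}$. Kisin's results now apply to $\fM$.

\emph{Step 4: the reduction.} The module $\fM/\fm\fM$ is a direct sum indexed by the cycles above. The entries of the $b_j$ cancel along a cycle. So $\gamma$ is a unit, and $\varphi^{mf}$ multiplies the basis vector indexed by $(0,k_0)$ by $\br\gamma u^r$. Solving this equation with $u^{r/(p^{mf}-1)}$ shows that the summand corresponds to the restriction of $\ind_m(\omega_{mf}^r\unr(\br\gamma))$ to $G_{K_\infty}$. Semi-simple mod $p$ representations of $G_K$ are tame, and $G_{K_\infty}$ surjects onto the tame quotient. This determines $\br V$.
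\end{proof}

\begin{corollary}\label{unitcase}
Let $D$ have a frame, and let $(w_j)$ be attached to $(x_j)$ by Proposition~\ref{tiling}. If the determinants $\tau_k(\nu_j^k)$ of $(\cP_j,F_j)$ are units for all $j$ and $0\le k<n$, then $D$ is weakly admissible and $\br V\cong\br V(w,c,d)$.
\end{corollary}

\begin{proof}
Take $y_j=w_j(\alpha_j)$ with $\alpha_j$ rational. All the determinants are integral, so by \eqref{osc} the point $y_j$ is regular, with minimizers $\nu_j^k$ and defect $0$. By \eqref{ak}, $a_j(y_j)=\alpha_j$. Thus \eqref{fixeq} is \eqref{tileeq}.
\end{proof}

\section{Modules of Steinberg type}\label{sec:steinberg}

From now on $K$ is unramified, $N^{n-1}\ne0$, and all jumps lie in $[0,p]$. Choose $e_j\in D_j$ with $N^{n-1}e_j\neq0$, and put $e_{j,i}=N^{i-1}e_j$ and $e'_{j,i}=e_{j,n+1-i}$. Let $\Lambda_j$ be the lattice they span. We assume that the lower right minors of the $M_j$ are non-zero, define $c_j$ and $x_j$ by \eqref{defx}, and assume $|x_j|=H_j$. Until Section~\ref{sec:final} we omit $j$.

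Gauss elimination gives $M=gcg'$, with $g$ upper and $g'$ lower unitriangular. The matrix $N$ has ones just below the diagonal, and the relation $N\varphi=p\varphi N$ reads $NM=pMN^t$. The next two lemmas use the link between Toeplitz matrices and nilpotent tridiagonal matrices found by Kostant and Peterson (see \cite{Rie}).

\begin{lemma}\label{toda}
If $x_i-x_{i+1}\ge r>1$ for all $i$, then $v(g-1)$ and $v(g'-1)$ are at least $(r-1)/2$.
\end{lemma}

\begin{proof}
Put $L=g^{-1}Ng$ and $L'=g'N^t(g')^{-1}$, so that $L=pcL'c^{-1}$. The matrix $L-N$ is upper triangular and $L'-N^t$ is lower triangular. So both $L$ and $L'$ are tridiagonal. The entries above the diagonal of $L$ are $pc_i/c_{i+1}$, and those below the diagonal of $L'$ are $p^{-1}c_i/c_{i+1}$. All of these have valuation at least $r-1$.

After a diagonal conjugation, the off-diagonal entries of either matrix have valuation at least $(r-1)/2$. The diagonal entries satisfy the same bound. Otherwise, dividing by one of least valuation and reducing would give a non-zero nilpotent diagonal matrix. Thus $L-N$ and $L'-N^t$ have valuation at least $(r-1)/2$. The lemma follows, since the $i$-th columns of $g^{-1}$ and $g'$ are $L^{i-1}\one_1$ and $(L')^{n-i}\one_n$.
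\end{proof}

\begin{lemma}\label{allc}
Every invertible diagonal matrix $c$ over $\br\Q_p$ arises from some $M$ with $NM=pMN^t$.
\end{lemma}

\begin{proof}
Let $L$ be tridiagonal, with ones below the diagonal, $pc_i/c_{i+1}$ above it, and unknown diagonal. The coefficients of its characteristic polynomial have the elementary symmetric functions of the unknowns as leading forms, up to sign. These forms have no common zero at infinity, so the diagonal can be chosen to make $L$ nilpotent. Put $L'=p^{-1}c^{-1}Lc$, define $g$ and $g'$ by the last sentence of the previous proof, and take $M=gcg'$.
\end{proof}

We now describe the Pad\'e datum. Let $b_1,\dots,b_n$ be a basis of $\Lambda$ adapted to the filtration, with jumps $h_1,\dots,h_n$. The series $z^N=\sum_m\binom Nm(z-1)^m$ is integral modulo $(z-1)^p$. Hence we may take
\begin{equation}\label{beta}
\beta_k(\xi)=\Big(\big(\xi(z^Nb_l)\bmod(z-1)^{h_l}\big)_l,\ \xi_n(0),\dots,\xi_{n-k+1}(0)\Big),
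\end{equation}
as in the introduction. The reduction $\br P^k\subset\F[z]^n$ is the kernel of the same map modulo $\fm$. Put
\[
\nabla\xi=z\frac{d\xi}{dz}+\xi N,\qquad\text{where }(\xi N)_i=\xi_{i+1}.
\]
Since $(\nabla\xi)(z^Nb)=z\frac d{dz}\big(\xi(z^Nb)\big)$, we have
\begin{equation}\label{nabla}
(z-1)\nabla P^{k-1}\subset P^k\subset P^{k-1}.
\end{equation}

\section{Analysis of the determinants for generic flags}\label{sec:generic}

In this section, we work over $\Fb$ and assume that $2\le n\le p$ and $p\ge h_1>\dots>h_n\ge0$. Let $\kappa^k=(0,\dots,0,1,\dots,1)$, with $k$ ones.

\begin{proposition}\label{generic}
Let $0\le k<n$, and let $\lambda\in\Z^n$ be strictly decreasing with $\lambda-\kappa^k\preceq h$. Then $\tau_k(\lambda)$ is not identically zero modulo $p$ as a function of the flag.
\end{proposition}

The proof finds a scalar differential equation with prescribed exponents, by the Wronskian method of Eisenbud--Harris \cite{EH}.

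\begin{proof}
Write $\kappa=\kappa^k$, $\mu=\lambda-\kappa$ and $\rho_i=n-i$. The determinant is non-zero exactly when $\br P^k$ contains no $\xi\ne0$ with $\deg\xi_i<\lambda_i$ for all $i$. Formula \eqref{beta} makes sense with $N$ replaced by any strictly lower triangular matrix $N'$, and non-vanishing is an open condition on the pair $(N',(b_l))$. It is invariant under lower triangular changes of basis, because the intervals $[\kappa_i,\lambda_i)$ decrease with $i$. A general $N'$ is conjugate to $N$ by such a change. So it suffices to find one good pair $(N',(b_l))$.

\emph{Step 1.} The integer intervals $J_i=[\kappa_i,\lambda_i-\rho_i]$ decrease with $i$, lie in $[0,p-1]$, and have $\mu_i-\rho_i+1\ge1$ elements. Let $\ell$ be a variable, and let $W_i$ be the span of the $z^a\ell^m$ with $a\in J_i$ and $m\le n-i$. Let $Y$ be the variety of flags
\[
U_1\supset\dots\supset U_n\supset U_{n+1}=0,\qquad\dim U_i=n+1-i,\quad U_i\subset W_i,\quad\partial_\ell U_i\subset U_{i+1}.
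\]
Given $U_{i+1}$, its inverse image $\tilde U_i\subset W_i$ under $\partial_\ell$ contains $U_{i+1}$. It is also an extension of $U_{i+1}$ by the fixed space spanned by the $z^a$ with $a\in J_i$. So $U_i/U_{i+1}$ is an arbitrary line in the bundle $\tilde U_i/U_{i+1}$, which has rank $\mu_i-\rho_i+1$ and trivial Chern classes. Thus $Y$ is a tower of projective bundles with Chow ring
\[
\Z[\eta_1,\dots,\eta_n]/(\eta_i^{\mu_i-\rho_i+1}),\qquad\eta_i=-c_1(U_i/U_{i+1}).
\]

Let $W$ be the span of the $z^a\ell^m$ with $0\le a,m<p$. Substituting $\log z$ for $\ell$ maps $W$ onto $\Fb[z]/(z-1)^p$. Let $W^{(m)}$, of codimension $m$, be the inverse image of $(z-1)^m$. The conditions $\dim(U\cap W^{(h_l)})\ge l$ define a Schubert variety in the Grassmannian of $n$-planes of $W$. Its class pulls back through $U_1$ to the Schur polynomial $s_{h-\rho}(\eta)$ on $Y$ \cite[\S14.7]{Ful}. The degree of this class is the Kostka number $K_{h-\rho,\mu-\rho}$, which is positive because $\mu\preceq h$. So some point of $Y$ satisfies the conditions.

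At this point choose $\psi_i\in U_i\setminus U_{i+1}$. Let $N'$ be the matrix of $\partial_\ell$ in the basis $(\psi_i)$, and put $\xi^0=(\psi_i|_{\ell=0})_i$. By Taylor's formula, $\psi_i=\xi^0(\exp(\ell N')\one_i)$. The Schubert conditions give a basis $(b_l)$ such that $\xi^0\in\br P^k$. From now on $\br P^k$ and $\nabla$ refer to this pair.

\emph{Step 2.} Let $\Xi$ be the matrix with rows $\nabla^m\xi^0$, for $0\le m<n$. Its $i$-th column involves only exponents in $J_i$. Its determinant is the Wronskian of the $\psi_i$ for the derivation $\theta=z\partial_z+\partial_\ell$. Since $\theta^p=z\partial_z$, the field of constants of $\theta$ is $\Fb(z^p,\ell^p)$. The $\psi_i$ lie in $W$, so they stay independent over this field. Hence $\det\Xi\ne0$.

The operator $(z-1)\nabla$ preserves $\br P^k$, so the vectors $(z-1)^m\nabla^m\xi^0$ lie in $\br P^k$. Their determinant is non-zero of degree at most $|\rho|+|\lambda-\rho|=|h|+k$, which is the colength of $\br P^k$. So they form a basis of $\br P^k$, and the degree is exactly $|h|+k$.

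Let $\zeta$ be the row of coefficients of $z^{\lambda_i-\rho_i}$ in $\xi^0_i$. The operator $\nabla$ acts on these top coefficients by a lower triangular matrix $\Gamma$. By the statement on the degree, $\zeta,\zeta\Gamma,\dots,\zeta\Gamma^{n-1}$ are independent. Now $\Gamma$ acts on the quotient formed by the last $r$ coordinates, and $\zeta$ is cyclic there too. So $\zeta,\dots,\zeta\Gamma^{r-1}$ are independent in that quotient, for each $r\le n$.

\emph{Step 3.} Suppose that $0\neq\xi\in\br P^k$ has $\deg\xi_i<\lambda_i$ for all $i$. Write $\xi=\sum_{m<n}f_m\nabla^m\xi^0$, with polynomials $f_m$ divisible by $(z-1)^m$. Let $t$ be the largest degree of the $f_m$, and let $f_m^*$ be the coefficient of $z^t$ in $f_m$. Put $r=\min(t+1,n)$. Then $f_m^*=0$ for $m\ge r$. The $i$-th coordinate of $\sum f_m^*\zeta\Gamma^m$ is the coefficient of $z^{t+\lambda_i-\rho_i}$ in $\xi_i$. It vanishes when $\rho_i\le t$, that is, for the last $r$ values of $i$. By Step 2 all the $f_m^*$ vanish, a contradiction.
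\end{proof}

We define $\Omega(h)$ to be the set of flags at which the finitely many determinants of Proposition~\ref{generic} are all non-zero. It is open and dense. It is also stable under $\Fb[N]^\times$, so it contains a dense open set of the flags whose first step is spanned by $e$.

\section{Analysis of the determinants for arbitrary flags}\label{sec:arbitrary}

In this section, $x$ satisfies the inequalities of Theorem~\ref{thmB}, and $C$ is large in terms of $n$. Those inequalities give $x_1\le p-C$ and $x_n\ge C$. Put $B=2n+2n^2(n+2)$. Call $y$ \emph{near} $x$ if $|y|=H$ and $|y_i-x_i|<B+1$ for all $i$.

\begin{lemma}\label{bound}
If $y$ is near $x$, then $0\le\Theta_k(y)\le B$ for all $k$. In particular $|a(y)_k|\le B$.
\end{lemma}

\begin{proof}
We may assume that $y$ is rational, and that $k<n$ because $\Theta_n(y)=\Theta_0(y)$. Choose $\lambda\in\Z^n$ with $|\lambda|=H+k$ and $|\lambda_i-y_i-k/n|<1$. As $C$ is large, $\lambda$ is decreasing, $\lambda_n\ge n$, and $\lambda_1+\dots+\lambda_m\le t_m$ for $0<m<n$.

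Extend $\br P^k$ to a vector bundle $\cE$ on $\mathbb P^1_\F$ by imposing $\deg\xi_i<\lambda_i$ at infinity. Its Euler characteristic is $0$, so $\cE\cong\bigoplus\cO_{\mathbb P^1}(r_i-1)$ with $r_1\ge\dots\ge r_n$ and $\sum r_i=0$. By \eqref{nabla}, and because $\lambda$ is decreasing, $\nabla$ maps $\cE$ to $\cE(1)$, the pole being at $z=1$.

Suppose that $r_m\ge r_{m+1}+2$, and let $\cE'$ be the sum of the first $m$ summands. The linear map $\cE'\to(\cE/\cE')(1)$ induced by $\nabla$ is zero for reasons of degree. So the generic fibre of $\cE'$ is stable under $\nabla$, and hence under $\nabla^p-\nabla=N^p-N$. This operator is regular nilpotent, so that fibre is $\{\xi:\xi_i=0\text{ for }i>m\}$. The conditions at $z=1$ have colength $t_m$ on such $\xi$. Therefore
\[
0<r_1+\dots+r_m=\chi(\cE')\le\lambda_1+\dots+\lambda_m-t_m\le0,
\]
which is absurd.

It follows that $|r_i|<n$, so $H^0(\cE(-n))=0=H^1(\cE(n))$. Modulo $\fm$, the map $\beta_k$ is thus injective on the staircase $\lambda-n$ and surjective on the staircase $\lambda+n$. Some set $S$ between these two has unit determinant. It differs from the staircase $\lambda$ in at most $2n^2$ monomials $z^m\one_i$, each with $|m-y_i|\le n+2$. By \eqref{weight}, $\vartheta(S,y)\le B$. Now apply Lemma~\ref{thetalemma}.
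\end{proof}

\begin{lemma}\label{walls}
If $y_0$ is near $x$ and $a$ is affine in a neighbourhood of $y_0$, then $y_0$ is regular.
\end{lemma}

\begin{proof}
The functions $\Theta_k(y)-\hf\|y+\hf\|^2$ are concave and piecewise affine, and their differences are affine near $y_0$. So they have the same corner locus there. Suppose that $y_0$ lies on it. Choose a rational point $y$, close to $y_0$, in the relative interior of a face of codimension one.

For each $k$, the types of the minimizing sets at $y$ lie on a line normal to this face, and they are not all equal. Any two bases are connected by exchanges of single elements, so the normal direction is $\one_i-\one_l$ for some $i\ne l$. By Lemma~\ref{thetalemma}, each $Q^k$ is the direct sum of a monomial module and a \emph{non-monomial} submodule of $\F[u]^2$, placed in positions $i$ and $l$. Let $Q$ be this submodule for $k=0$. Let $\tilde Q$ be the first different one as $k$ increases, so that $Q\supsetneq\tilde Q\supsetneq uQ$.

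Since $y$ is strictly decreasing, $N$ strictly increases $v_y$. So $(u-\pi)\nabla$ preserves the unit ball of $v_y$ and reduces to $\partial=u^2\,d/du$. By \eqref{nabla}, $\partial Q\subset\tilde Q$.

Take a basis of $Q$ of the form $\xi=(u^r,\sum_{m<t}g_mu^m)$, $\xi'=(0,u^t)$. Not all the $g_m$ vanish. If $g_m\ne0$, then the staircase $(r,t)$ is a basis of $\F[u]^2/Q$, and so is the set obtained from it by exchanging $(0,u^m)$ for $(u^r,0)$. By \eqref{weight} and Lemma~\ref{bound}, the numbers $r-y_i$, $t-y_l$ and $t-m$ are bounded in terms of $n$. Since $C\le|x_i-x_l|\le p-2C$ and $C$ is large, we get $m\not\equiv r\bmod p$. Now
\[
\partial\xi-ru\xi=\Big(0,\ \sum_{m<t}(m-r)g_mu^{m+1}\Big)\in\tilde Q\subset Q .
\]
This forces $g_m=0$ for $m<t-1$, and then $\xi'\in\tilde Q$. So $\tilde Q$ is generated by $u\xi$ and $\xi'$, that is, by $(u^{r+1},0)$ and $(0,u^t)$. This module is monomial, a contradiction.
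\end{proof}

\section{Reduction mod $p$ of $V$}\label{sec:final}

In this section, we assemble the results above. The setting is that of Section~\ref{sec:steinberg}, so $K$ is any unramified extension of $\Q_p$. We write $h_j$ for the decreasing vector of jumps of $D_j$.

\begin{theorem}\label{final1}
Suppose that, for each $j$, the jumps are distinct, $x_{j,i}-x_{j,i+1}>1$ for all $i$, and the flag of $\Lambda_j/\fm\Lambda_j$ lies in $\Omega(h_j)$. Let $(w_j)$ be given by Proposition~\ref{tiling}, and suppose that
\begin{equation}\label{range}
x_{j,1}-x_{j,n}<p-1\qquad\text{and}\qquad\nu_j^k-\kappa^k\preceq h_j\quad(0\le k<n).
\end{equation}
Then $D$ is weakly admissible and $\br V\cong\br V(w,c,d)$. Condition \eqref{range} holds if each pair $(x_j,h_j)$ satisfies (b) of Theorem~\ref{thmA}.
\end{theorem}

\begin{proof}
The hypotheses force $n<p$. By Lemma~\ref{toda} we have a frame. Consecutive coordinates of $y_j=x_j+\alpha_{j-1}$ differ by more than $1$, so by \eqref{osc} each $\nu_j^k$ is strictly decreasing. By the definition of $\Omega(h_j)$, the $\tau_k(\nu_j^k)$ are units. Corollary~\ref{unitcase} now applies.

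For the last assertion, write $\nu_j^k-\kappa^k-x_j=\alpha_{j-1}+(\nu_j^k-y_j)-\kappa^k$. This vector has sum $0$ and oscillation less than $3$. So the sum of its first $m$ coordinates is less than $3m(n-m)/n$, and (b) gives $\nu_j^k-\kappa^k\preceq h_j$. The cases $m=1$ and $m=n-1$ of (b) give $x_{j,1}-x_{j,n}\le p-3$.
\end{proof}

\begin{theorem}\label{final2}
Suppose that each $x_j$ satisfies the inequalities of Theorem~\ref{thmB} for the lattice $\Lambda_j$. Then \eqref{fixeq} has a regular solution with $|y_j|=H_j$, and all such solutions give the same pairs $w_j$. The module $D$ is weakly admissible, and $\br V\cong\br V(w,c,d)$.
\end{theorem}

\begin{proof}
On families of vectors of sum zero, consider the piecewise isometry $T(\alpha)_j=a_j(x_j+\alpha_{j-1})$. Its fixed points correspond to the solutions $y_j=x_j+\alpha_{j-1}$ of \eqref{fixeq}. By Lemma~\ref{bound}, it maps the open cube $|\alpha_{j,i}|<B+1$ into the closed cube $|\alpha_{j,i}|\le B$. So it has a fixed point in the latter, by Brouwer's theorem. The whole fixed set lies there, since it is convex.

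By Lemmas~\ref{fixed} and \ref{walls}, the relative interior of the fixed set consists of regular solutions and contains rational ones. It is connected and dense in the fixed set, so all regular solutions have the same minimizers. The defects are at most $nB$. By Lemma~\ref{toda} we have a frame of depth at least $(C-1)/2$, which exceeds $2nB$ for large $C$. Theorem~\ref{criterion} applies.
\end{proof}

Taking $K=\Q_p$ gives Theorems~\ref{thmA} and \ref{thmB}, once we know that the summands of \eqref{formula} are irreducible. In both cases the $\nu_i$ are distinct and $\nu_1-\nu_n<p-1$. After a twist, the exponent of $\omega_m$ therefore has distinct base $p$ digits in $[0,p-2]$. So the $m$ conjugates of the inducing character are distinct, as required.

\appendix
\section{Dimension two}

We compare \eqref{formula} with \cite[Theorem 1.1]{CG}. Let $p\ge5$, $r=k-2$ and $h=(r+1,0)$, and write $\mathsf H_m=\sum_{a=1}^m1/a$. For $V_{k,\cL}$ a generator $e$ of the Hodge line satisfies
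\[
\varphi(e)=p^{r/2}\big(pe+\cL'Ne\big),\qquad\varphi(Ne)=p^{r/2}Ne,\qquad\text{where }\cL'=(1-p)\cL .
\]

Suppose first that $v(\cL)<0$. Then $c=(-p^{r/2+1}/\cL',\ p^{r/2}\cL')$. The Hodge flag automatically lies in $\Omega(h)$, and \eqref{range} says that $v(\cL)>\max(-r/2,\,1-p/2)$. If $i-1-r/2<v(\cL)<i-r/2$, then $s$ is the transposition and $\nu=(r+2-i,\,i-1)$. This gives the exponent $r+1+(i-1)(p-1)$ of \cite{CG}.

If $v(\cL)=i-r/2$, then $s=1$ and $\nu=(m,i)$, with $m=r+1-i$. The row $\xi^1$ is given by the classical residue formula
\[
\xi^1_1(z)+\xi^1_2(z)\log z=\frac{m!^2}{(m-i)!}\sum_{b=0}^{m}\operatorname*{Res}_{t=b}\ \frac{z^t}{\prod_{a=0}^m(t-a)\prod_{a=0}^{i-1}(t-a)} .
\]
Indeed, the denominator has degree $r+2$, so the right side vanishes to order $r+1$ at $z=1$, and its coefficient of $z^m$ is $1$. The residue at $t=0$ gives
\[
\xi^1_2(0)=(-1)^r\,i\binom mi,\qquad\xi^1_1(0)=(\mathsf H_m+\mathsf H_{i-1})\,\xi^1_2(0).
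\]
Here $d_1=\xi_2^1(0)$. So geometric Frobenius acts on the unramified factor of $\omega_1^{r+1-i}$ by the reduction of
\[
\frac{(-p)^md_1}{c_1}=(-1)^i\,i\binom{r+1-i}{i}p^{r/2-i}\cL' ,
\]
which is the constant $\lambda_i$ of \cite{CG}.

Finally let $r$ be even and $v(\cL)\ge0$. The basis $e'_1=e-\cL'Ne$, $e'_2=Ne$ gives a frame with $c=(p^{r/2+1},p^{r/2})$, so $s=1$ and $i=r/2$. The determinant $\tau_0(\nu)$ is a unit by Proposition~\ref{generic}, and now
\[
d_1=\xi^1_2(0)\,\big(\mathsf H_{r/2+1}+\mathsf H_{r/2-1}-\cL'\big).
\]
Thus Corollary~\ref{unitcase} applies exactly when $\cL-\mathsf H_{r/2-1}-\mathsf H_{r/2+1}$ is a unit. It gives the previous constant with $\cL'$ replaced by this unit, again as in \cite{CG}.

\begin{thebibliography}{LLHLM}
\bibitem[BL]{BL} J. Bergdall and B. Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022).
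\bibitem[BLL]{BLL} J. Bergdall, B. Levin and T. Liu, \emph{Reductions of $2$-dimensional semi-stable representations with large $\cL$-invariant}, arXiv:2006.16294.
\bibitem[BZ]{BZ} P. Bibikov and V. Zhgoon, \emph{On tilings defined by discrete reflection groups}, arXiv:0911.3919.
\bibitem[BM]{BM} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_2(\Z_p)$ et de $\mathrm{Gal}(\br\Q_p/\Q_p)$ en $\ell=p$}, Duke Math. J. 115 (2002).
\bibitem[CL]{CL} X. Caruso and D. Lubicz, \emph{Semi-simplifi\'ee modulo $p$ des repr\'esentations semi-stables: une approche algorithmique}, preprint (2013).
\bibitem[CG]{CG} A. Chitrao and E. Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ Local Langlands Correspondence}, arXiv:2311.03740.
\bibitem[CG2]{CG2} A. Chitrao and E. Ghate, \emph{Reduction mod $p$ of semi-stable representations of some super-Breuil weights}, arXiv:2604.16867.
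\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983).
\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer (1998).
\bibitem[GP]{GP} L. Guerberoff and C. Park, \emph{Semistable deformation rings in even Hodge--Tate weights}, Pacific J. Math. 298 (2019).
\bibitem[HP]{HP} S. Han and C. Park, \emph{On families of strongly divisible modules of rank 2}, arXiv:2503.03994.
\bibitem[Kis]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253 (2006).
\bibitem[LLHLM]{LLHLM} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023).
\bibitem[Mei]{Mei} E. Meinrenken, \emph{Tilings defined by affine Weyl groups}, Pacific J. Math. 242 (2009).
\bibitem[Par]{Par} C. Park, \emph{Reduction modulo $p$ of certain semi-stable representations}, arXiv:1404.2362.
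\bibitem[Rie]{Rie} K. Rietsch, \emph{Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Une remarque sur les syst\`emes de racines}, J. Lie Theory 17 (2007).
\end{thebibliography}

\end{document}
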